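\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\tilt}{\mathsf{T}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Coh}{\mathsf{Coh}}
\newcommand{\Silt}{\mathsf{Silt}}
\newcommand{\Db}{D^{\mathrm{b}}}
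\newcommand{\oDelta}{\overline{\Delta}}
\newcommand{\onabla}{\overline{\nabla}}
\newcommand{\LV}{\Theta_{\mathrm{LV}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ad}{ad}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Self-duality and the Humphreys conjecture]{Self-dual complexes on the nilpotent cone and the Humphreys conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group in pretty good characteristic $p$, with nilpotent cone $\cN$. Achar and Hardesty described the indecomposable silting complexes on $\cN$ in terms of tilting vector bundles on nilpotent orbits and the Lusztig--Vogan bijection. From this they deduced the relative Humphreys conjecture for $p$ above the Coxeter number.

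We give a shorter proof of these results in the same generality. It needs neither their gluing construction nor the case-by-case verification that reductive centralizers are good filtration subgroups. Both are replaced by one principle: a self-dual object without higher self-extensions is silting.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Humphreys conjecture}

Let $\bk$ be an algebraically closed field of characteristic $p$, and let $\bG$ be a connected reductive $\bk$-group whose Coxeter number $h$ is less than $p$. Write $\bG_1$ for its Frobenius kernel, $G$ for its Frobenius twist, and $\cN$ for the nilpotent cone of $G$. The cohomology $\sH^\bullet(\bG_1,M)$ of a finite-dimensional $\bG$-module is a module over $\sH^\bullet(\bG_1,\bk) \cong \bk[\cN]$, so it has a support in $\cN$. The \emph{relative Humphreys conjecture}, a variant of a conjecture in~\cite{hum} formulated in~\cite{ahr:hum}, predicts this support for indecomposable tilting modules. Its history is as follows.
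\begin{description}
\item[Quantum groups] Bezrukavnikov~\cite{bez:tilt} proved the analogue at a root of unity, by relating the cohomology to simple perverse-coherent sheaves.
\item[Type $A$, and large $p$] These cases follow from work of Hardesty~\cite{har} and of Achar--Hardesty--Riche~\cite{ahr:hum}.
\item[All $p>h$] Achar and Hardesty showed in~\cite{ah:cot} that the cohomology is computed by certain complexes $\fS_\lambda$ on $\cN$, indexed by dominant weights. Up to twist, these are the indecomposable objects of a silting subcategory. In~\cite{ah} they determined the supports of the $\fS_\lambda$, which proves the conjecture. See also the survey~\cite{ar}.
\end{description}
To our knowledge, \cite{ah} contains the only proof in the general case. The purpose of this paper is to give a simpler one.

\subsection{Silting complexes by restriction}

The geometric theorem of~\cite{ah} holds whenever $p$ is pretty good for $G$. It says that an indecomposable tilting vector bundle $\cT_\omega$ on an orbit $C$, suitably shifted, has a unique indecomposable extension $\cS(C,\cT_\omega)$ to $\cN$ that is supported on $\overline{C}$ and obeys certain stalk and costalk bounds. It says further that these extensions give a silting subcategory, and that
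\[
\fS_\lambda \cong \cS(C,\cT_\omega)
\]
when the Lusztig--Vogan bijection sends $\lambda$ to $(C,\omega)$. We prove all of this in Theorem~\ref{thm:main}, and deduce the conjecture in Theorem~\ref{thm:hum}.

In~\cite{ah}, the complexes $\cS(C,\cT_\omega)$ are built by extending across one orbit at a time. Each extension is corrected by a sequence of cones, found by passing back and forth between $\cN$ and the Lie algebra. The result is a second silting subcategory. It is shown to be stable under a duality $\delta$, and is then compared with the first.

We work only with the $\fS_\lambda$, and we delete orbits instead of adding them. Suppose that the $\fS_\lambda$ restrict to a silting subcategory on an open set $U$, and let $C$ be a closed orbit in $U$. A shift of $\cT_\omega$, viewed as a sheaf on $U$, is $\delta$-self-dual and has no higher self-extensions in the graded sense of \S\ref{ss:notation}. By Lemma~\ref{lem:selfdual}, this alone forces it to be the restriction of some $\fS_\lambda$. So the kernel of restriction to $U \smallsetminus C$ is generated by silting objects, and hence the $\fS_\lambda$ restrict to a silting subcategory there too. This induction (Proposition~\ref{prop:restrict}) takes the place of the construction and the comparison.

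\subsection{Application to good filtrations}

The vanishing of self-extensions depends on the fact that good filtrations survive restriction from $G$ to the reductive centralizer $H$ of a nilpotent element. In~\cite{ah} this is quoted from~\cite{ah:gf}, where it is checked using the classification of nilpotent orbits, tables of centralizers, and some computer calculations. A uniform proof is asked for in~\cite[Remark~1.3]{ah:gf}.

Lemma~\ref{lem:selfdual} provides one (Theorem~\ref{thm:donkin}). A tilting $G$-module remains self-dual over $H$, and it has no higher self-extensions over $H$ because $H$ is the generic stabilizer of a Levi subgroup acting on a summand of the adjoint representation.

\subsection{Relation to earlier arguments}

Several ideas are taken from~\cite{ah}: the duality $\delta$, the use of the normal bundle and of the equations of $\cN$ to bound $\Ext$-groups, and the triangularity argument that identifies the labels. Lemma~\ref{lem:selfdual} is a version for a single object of the uniqueness statement~\cite[Lemma~A.1]{ah}, and its proof is adapted from the one given there. For modules over quasi-hereditary algebras, the principle goes back to Mazorchuk--Ovsienko~\cite{mo}. Lemma~\ref{lem:quotient} is a form of silting reduction; see~\cite[\S3]{iy}, \cite[\S8.1]{bon}, and compare~\cite[Lemma~6.6]{ah}. What is new is the use of these two lemmas in Theorem~\ref{thm:donkin} and Proposition~\ref{prop:restrict}.

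We assume no result of~\cite{ah}, nor the theorem of~\cite{ah:gf}. Besides standard facts, we quote the same background as~\cite{ah}: the Lusztig--Vogan bijection and its behavior under duality, the existence of the $\fS_\lambda$, and their relation to $\bG_1$-cohomology. These are stated in Section~\ref{sec:prelim} and in~\eqref{eqn:cohom}.

\subsection{Notation and terminology}\label{ss:notation}

For a $G \times \Gm$-scheme $X$, put $D(X) = \Db\Coh^{G \times \Gm}(X)$, and let $D_Y(X)$ be the subcategory of objects supported on a closed subset $Y$. Functors between these categories are derived. Grading shifts are normalized by $(V\la k\ra)_j = V_{j+k}$. The objects $\cF\{m\} = \cF[m]\la -m\ra$, for $m \in \Z$, are called the \emph{twists} of $\cF$. We write
\[
\cF \perp \cG \qquad\text{if}\qquad \Hom(\cF,\cG[n]\la k\ra) = 0 \text{ whenever } n+k>0.
\]
Equivalently, $\Hom(\cF,\cG\{m\}[n]) = 0$ for all $m$ and all $n>0$. This relation is not symmetric.

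A class of objects \emph{generates} a triangulated category if it lies in no proper thick subcategory. A \emph{silting subcategory} is a generating full additive subcategory, closed under summands, such that $\Hom(S,S'[n]) = 0$ for all of its objects $S,S'$ and all $n>0$. We use the Krull--Schmidt theorem for finite sums of objects with local endomorphism rings without comment.

\subsection{Contents of the paper}

Section~\ref{sec:prelim} collects background and sets up the duality. Section~\ref{sec:good} treats good filtrations for centralizers, and Section~\ref{sec:orbit} applies them to bound $\Ext$-groups along a closed orbit. The geometric theorem is proved in Section~\ref{sec:main} and the conjecture in Section~\ref{sec:hum}. Appendix~\ref{sec:app}, which is independent of the other sections, proves the two categorical lemmas.

\section{Preliminaries on the nilpotent cone}\label{sec:prelim}

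Until Section~\ref{sec:hum}, $G$ is a connected reductive group over $\bk$, and $p$ is zero or pretty good for $G$ in the sense of~\cite[Definition~2.11]{herpel}. Its Lie algebra $\fg$ then has a nondegenerate invariant bilinear form. We let $\Gm$ act on $\fg$ with weight $-2$. All open and closed subsets of $\cN$ are assumed to be $G$-stable.

\subsection{Good filtrations}\label{ss:gf}

For a connected reductive group, modules with a good filtration have no higher cohomology. They are stable under extensions, summands, cokernels of injections, tensor products, and restriction to Levi subgroups. The finite-dimensional ones have finite left resolutions by tilting modules. For all this, see~\cite[Chapters~II.4 and~II.E]{jan:rag}.

The $G$-module $\bk[\fg]$ has a good filtration by~\cite[Proposition~4.4]{aj}. (This property is unaffected by separable isogenies and torus factors, and it passes to Levi subgroups. So by~\cite[Theorem~5.2]{herpel} it holds for all $G$ as above.)

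\subsection{Nilpotent orbits}\label{ss:orbits}

For an orbit $C \subset \cN$, put $\partial C = \overline{C} \smallsetminus C$ and $d_C = \frac12\codim_{\cN} C$. Fix $x \in C$ and an associated cocharacter $\phi$. Let $\fg = \bigoplus \fg_i$ be the grading defined by $\phi$, so that $x \in \fg_2$. Let $L$ be the Levi subgroup centralizing $\phi$, and put $H = L^x$.

We recall some facts from~\cite[\S\S2 and~5]{jan:nilp}. The pair $(x,\phi)$ is unique up to conjugacy, $C \cong G/G^x$, and the sequence
\begin{equation}\label{eqn:centralizer}
0 \to \fg^x \to \fg_{\ge 0} \xrightarrow{\ad x} \fg_{\ge 2} \to 0
\end{equation}
is exact. The group $H^\circ$ is reductive. We have $G^x = H \ltimes R$, where $R$ is a smooth unipotent group contracted to the identity by $\phi$, with Lie algebra $\fr = \fg^x \cap \fg_{>0}$. Embedding $\Gm$ in $G \times \Gm$ by $t \mapsto (\phi(t),t)$, the stabilizer of $x$ in $G \times \Gm$ is
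\[
Z = (\Gm \times H) \ltimes R.
\]
We identify $\Coh^{G \times \Gm}(C)$ with $\Rep(Z)$, and view $H$-modules as $Z$-modules on which $\Gm$ and $R$ act trivially.

The order of $H/H^\circ$ is invertible in $\bk$ (references are collected in~\cite[\S1]{ah:gf}). By~\cite[\S3]{ahr:disc}, $\Rep(H)$ is therefore a highest weight category, and its standard and costandard objects restrict to sums of Weyl and dual Weyl modules for $H^\circ$. In particular, tilting modules form a silting subcategory of $\Db\Rep(H)$.

Call an $H$-module \emph{good} if it has a good filtration over $H^\circ$. Good modules have no higher $H$-cohomology, and tilting modules and their duals are good. The bundles on $C$ given by tilting $H$-modules are the \emph{tilting bundles}. For a simple $H$-module $\omega$, let $\cL_\omega$ and $\cT_\omega$ be the corresponding irreducible and indecomposable tilting bundles.

\subsection{Open subsets}

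For an open set $U \subset \cN$, put $\fg_U = \fg \smallsetminus (\cN \smallsetminus U)$. For an orbit $C \subset U$ we have inclusions
\[
i_C: C \to U, \qquad j: U \to \fg_U, \qquad j_C = j \circ i_C.
\]
The ideal of $\cN$ in $\fg$ is generated by a regular sequence of homogeneous $G$-invariants~\cite[\S7.13]{jan:nilp}. Their degrees are at least $2$, since linear forms have degree $2$. In particular, $\cO_U$ is a dualizing complex.

If $Y$ is closed in $U$, restriction induces an equivalence
\begin{equation}\label{eqn:verdier}
D(U)/D_Y(U) \cong D(U \smallsetminus Y).
\end{equation}
This follows from its analogue for abelian categories by~\cite[Theorem~3.2]{miy}; see also~\cite[\S2]{ab}.

\subsection{The Lusztig--Vogan bijection and the complexes \texorpdfstring{$\fS_\lambda$}{S}}\label{ss:lv}

Each $D(U)$ carries the perverse-coherent $t$-structure~\cite{ab}, and restriction to open subsets is $t$-exact. The heart has finite length. Up to grading shift, its simple objects are the restrictions of the complexes $\IC(C,\cL_\omega) \in D(\cN)$ with $C \subset U$, and
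\begin{equation}\label{eqn:ic}
\IC(C,\cL_\omega)|_{\cN \smallsetminus \partial C} \cong i_{C*}\cL_\omega\{-d_C\}.
\end{equation}

Let $\bX^+$ be the set of dominant weights, with the dominance order. For $\lambda \in \bX^+$, let $\oDelta_\lambda$ and $\onabla_\lambda$ be the direct images of the line bundles $\cO(w_0\lambda)\la \ell\ra$ and $\cO(\lambda)\la -\ell\ra$ from the Springer resolution. Here $w_0$ is the longest element of the Weyl group $W$, and $\ell$ is the least length of an element of $W$ taking $\lambda$ to $w_0\lambda$. We use the following three results.
\begin{enumerate}
\item[(A)] The objects $\oDelta_\lambda$ and $\onabla_\lambda$ are perverse-coherent, and there is a nonzero map $\iota_\lambda: \oDelta_\lambda \to \onabla_\lambda$, unique up to a scalar. Its image $\IC_\lambda$ is $\IC(C,\cL_\omega)$ for some pair $(C,\omega)$. The map $\LV: \lambda \mapsto (C,\omega)$ is a bijection from $\bX^+$ to the set of all such pairs, the \emph{Lusztig--Vogan bijection}. See~\cite{bez:qe,achar}, and~\cite[Theorem~4.5]{ah:calc} for the grading.
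\item[(B)] Consider the closures under extensions and summands of
\[
\{\oDelta_\lambda[n]\la k\ra : n+k \le 0\} \qquad\text{and}\qquad \{\onabla_\lambda[n]\la k\ra : n+k \ge 0\}.
\]
Their intersection is a Krull--Schmidt silting subcategory $\Silt(\cN) \subset D(\cN)$, called \emph{supportive}. Let $D(\le\lambda)$ be the subcategory generated by the $\IC_\mu\la k\ra$ with $\mu \le \lambda$ and $k \in \Z$. There is a unique indecomposable $\fS_\lambda \in \Silt(\cN) \cap D(\le\lambda)$ through which $\iota_\lambda$ factors. The $\fS_\lambda\{m\}$ list the indecomposable objects of $\Silt(\cN)$ without repetition. See~\cite[Propositions~2.22 and~4.3]{ah:cot}.
\item[(C)] Let $\sigma$ be an automorphism of $G$ that acts by inversion on a maximal torus. It acts on $\cN$, and by pullback on equivariant sheaves. The anti-autoequivalence
\[
\delta(\cF) = R\mathcal{H}om(\cF,\cO_\cN)^\sigma
\]
preserves perverse-coherent sheaves and interchanges $\oDelta_\lambda$ and $\onabla_\lambda$. See~\cite[Eq.~(3.6) and Proposition~4.1]{ah:calc}.
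\end{enumerate}

\subsection{Duality}

The functor $\delta$ reverses shifts and twists, and takes $\iota_\lambda$ to a nonzero multiple of itself. So (A)--(C) give
\begin{equation}\label{eqn:selfdual}
\delta\IC_\lambda \cong \IC_\lambda, \qquad \delta\fS_\lambda \cong \fS_\lambda.
\end{equation}
Taking supports in the first isomorphism shows that $\sigma$ preserves every orbit. Thus $\delta$ acts on every $D(U)$, compatibly with restriction.

Fix an orbit $C$. Since $(x,\phi)$ is unique up to conjugacy, we can compose $\sigma$ with an inner automorphism to get an automorphism $\tau$ that fixes $x$ and $\phi$ (cf.~\cite[Lemma~4.3]{ah:calc}). It acts on $H$ and on $Z$. For a finite-dimensional module $M$ over $G$, $H$ or $Z$, put $M^\dagger = (M^*)^\tau$.

\begin{lem}\label{lem:dagger}
Every tilting module $T$ for $G$ or $H$ satisfies $T^\dagger \cong T$. If $C$ is closed in $U$, then $i_{C*}\cT_\omega\{-d_C\} \in D(U)$ is isomorphic to its image under $\delta$.
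\end{lem}
\begin{proof}
Pullback by an inner automorphism is isomorphic to the identity on equivariant sheaves, so we may compute $\delta$ using $\tau$. As $C$ is smooth, $i_C^!\cO_U$ is a line bundle placed in degree $2d_C$. By Grothendieck duality, there is a character $\chi$ of $Z$ such that
\[
\delta(i_{C*}\cE\{-d_C\}) \cong i_{C*}(\cE^\dagger \otimes \chi)\{-d_C\} \qquad\text{for all } \cE \in \Rep(Z).
\]
By~\eqref{eqn:ic} and~\eqref{eqn:selfdual}, $\cL_\omega^\dagger \otimes \chi \cong \cL_\omega$ for all $\omega$. Taking $\omega$ trivial shows that $\chi$ is trivial. So $\dagger$ fixes the simple $H$-modules. It also fixes the simple $G$-modules, because it preserves their characters. An exact duality of a highest weight category that fixes the simple objects interchanges the standard and costandard objects with each label, and hence fixes the tilting objects. Both assertions follow.
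\end{proof}

\section{Good filtrations for centralizers}\label{sec:good}

We keep the notation of \S\ref{ss:orbits}. The first result is the main theorem of~\cite{ah:gf} in pretty good characteristic, with a new proof.

\begin{thm}\label{thm:donkin}
Tilting $G$-modules restrict to tilting $H$-modules. Consequently, $G$-modules with a good filtration restrict to good $H$-modules.
\end{thm}
\begin{proof}
By~\eqref{eqn:centralizer}, $[\fg_0,x] = \fg_2$, so the orbit map identifies $L/H$ with an open subset of $\fg_2$. This subset is affine because $H^\circ$ is reductive~\cite{rich}. Its complement is therefore empty or of pure codimension one, so it is the zero set of a squarefree polynomial $f$. Being unique up to a scalar, $f$ is an $L$-eigenvector. Thus
\[
\bk[L/H] = \bigcup_{m \ge 0} f^{-m}\,\bk[\fg_2]
\]
is an increasing union of tensor products of $\bk[\fg_2]$ with characters of $L$. Each of these has a good filtration over $L$, since $\bk[\fg_2]$ is an $L$-summand of $\bk[\fg]$.

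Let $T$ be a tilting $G$-module. As $L/H$ is affine, induction from $H$ to $L$ is exact. For $n>0$ we get
\[
\Ext^n_H(T,T) \cong \sH^n(L, T^* \otimes T \otimes \bk[L/H]) = \varinjlim_m \sH^n(L, T^* \otimes T \otimes f^{-m}\bk[\fg_2]) = 0.
\]
By Lemma~\ref{lem:dagger}, $\dagger$ fixes $T$ and all tilting $H$-modules. Apply Lemma~\ref{lem:selfdual} to $\Db\Rep(H)$, with duality $\dagger$ and with $\{1\}$ the identity. It shows that $T$ is tilting over $H$. The second assertion follows by taking left resolutions of dual Weyl modules by tilting modules.
\end{proof}

We apply this to two $Z$-modules: the normal space to $C$ in $\fg$, and the functions on $Z/(\Gm \times H) \cong R$ modulo constants. Write them as
\[
N = \fg/[x,\fg], \qquad Q = \bk[R]/\bk.
\]
The invariant form identifies $N$ with $(\fg^x)^*$ as a module for $H$ and $\phi$. Since $\fg^x \subset \fg_{\ge 0}$ and the scaling action contributes $-2$, the $\Gm$-weights of $N$ are at most $-2$. Since $\phi$ contracts $R$, the $\Gm$-weights of $Q$ are at most $-1$.

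\begin{lem}\label{lem:good}
The $H$-modules $\Sym N$ and $Q$ are good. If $M$ is good, then $\sH^a(H, M \otimes \Lambda^b N) = 0$ for $a>b$.
\end{lem}
\begin{proof}
Dualizing~\eqref{eqn:centralizer} gives an exact sequence of $H$-modules $0 \to A \to B \to N \to 0$, in which $A$ and $B$ are isomorphic to $H$-summands of $\fg^*$. So $\Sym A$ and $\Sym B$ are summands of $\bk[\fg]$, and are good by Theorem~\ref{thm:donkin}. The kernel of $\Sym^n B \to \Sym^n N$ has a filtration with subquotients $\Sym^i A \otimes \Sym^{n-i} N$ for $1 \le i \le n$. By induction on $n$ this kernel is good, and hence so is $\Sym^n N$.

Filter $\bk[R]$ by powers of the ideal of the identity. The filtration is finite on each $\Gm$-weight space. Its associated graded module is $\Sym \fr^*$, which is an $H$-summand of $\Sym N$ because $\fr$ is an $H$-summand of $\fg^x$. So every weight space of $\bk[R]$ is good, and $Q$ is good.

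We prove the last assertion by induction on $b$, the case $b=0$ being clear. For $b>0$, tensor the exact Koszul complex
\[
0 \to \Lambda^b N \to \Lambda^{b-1}N \otimes \Sym^1 N \to \cdots \to \Sym^b N \to 0
\]
with $M$. If $\sH^a(H, M \otimes \Lambda^b N) \ne 0$, then $\sH^{a-i+1}(H, M \otimes \Sym^i N \otimes \Lambda^{b-i}N) \ne 0$ for some $1 \le i \le b$. By induction $a-i+1 \le b-i$, so $a<b$.
\end{proof}

\section{Tilting bundles on a closed orbit}\label{sec:orbit}

Throughout this section, $U \subset \cN$ is open and $C \subset U$ is an orbit.

\begin{lem}\label{lem:stabilizer}
If $M$ is a good $H$-module, then $\sH^a(Z, M \otimes \Lambda^b N\la k\ra) = 0$ whenever $a+b+k>0$.
\end{lem}
\begin{proof}
For a $Z$-module $E$, the middle term of $0 \to E \to E \otimes \bk[R] \to E \otimes Q \to 0$ is induced from $\Gm \times H$. This induction is exact since $R$ is affine, so we have an exact sequence
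\[
\sH^{a-1}(Z, E \otimes Q) \to \sH^a(Z,E) \to \sH^a(\Gm \times H, E).
\]
Iterating, if $\sH^a(Z,E) \ne 0$, then $\sH^{a-c}(\Gm \times H, E \otimes Q^{\otimes c}) \ne 0$ for some $0 \le c \le a$.

For $E = M \otimes \Lambda^b N\la k\ra$, this says that the weight $k$ part of $M \otimes Q^{\otimes c} \otimes \Lambda^b N$ has nonzero $H$-cohomology in degree $a-c$. Lemma~\ref{lem:good} gives $a-c \le b$, and the bounds on weights give $k \le -2b-c$. Adding these, $a+b+k \le 0$.
\end{proof}

\begin{rmk}
The goodness of $Q$ is needed even for $b=0$. If $R$ is replaced by a vector group $V$ of $\Gm$-weight $1$, then $\sH^2(Z,\bk\la -1\ra) \cong \sH^1(H,V^*)$, which can be nonzero. Thus~\cite[Lemma~2.1]{ah}, as stated in the arXiv version, requires a further hypothesis on the unipotent radical. Lemma~\ref{lem:good} supplies it for centralizers, the only case used there.
\end{rmk}

\begin{lem}\label{lem:hypersurface}
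Let $\cF,\cG \in D(U)$, and assume that one of them is a sheaf. Then $\cF \perp \cG$ if and only if $j_*\cF \perp j_*\cG$.
\end{lem}
\begin{proof}
Imposing the equations of $\cN$ one at a time, it suffices to prove the same statement for an embedding $s: Y \to X$ defined by a $G$-invariant non-zero-divisor of degree $e \ge 2$. If $\cF$, respectively $\cG$, is a sheaf, the resolution $\cO_X\la -e\ra \to \cO_X$ of $\cO_Y$ gives a truncation triangle
\[
\cF\la -e\ra[1] \to s^*s_*\cF \to \cF \to, \qquad\text{respectively}\qquad \cG \to s^!s_*\cG \to \cG\la e\ra[-1] \to.
\]
Put $E_Y^{n,k} = \Hom(\cF,\cG[n]\la k\ra)$ and $E_X^{n,k} = \Hom(s_*\cF,s_*\cG[n]\la k\ra)$. In either case, adjunction yields an exact sequence
\[
E_Y^{n-2,k+e} \to E_Y^{n,k} \to E_X^{n,k} \to E_Y^{n-1,k+e}.
\]
If $n+k>0$, the indices of the two outer terms also have positive sum. So the vanishing of $E_Y$ in this range implies that of $E_X$. The converse follows by induction on $n$, since for $n \ll 0$ we have $E_Y^{n,k} = 0$ for all $k$.
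\end{proof}

\begin{prop}\label{prop:orbit}
The finite direct sums of twists of tilting bundles form a silting subcategory of $D(C)$. If $C$ is closed in $U$, their images under $i_{C*}$ form a silting subcategory $\Silt_C(U)$ of $D_C(U)$.
\end{prop}
\begin{proof}
The simple $Z$-modules are the $\cL_\omega\la k\ra$, and a coherent sheaf supported on $C$ has a finite filtration by direct images from $C$. This gives generation in both cases.

Let $\cT,\cT'$ be tilting bundles, and let $M$ be the good $H$-module $\cT^* \otimes \cT'$. Lemma~\ref{lem:stabilizer} with $b=0$ gives $\cT \perp \cT'$. If $C$ is closed in $U$, then $j_C$ is a closed embedding of smooth varieties with normal bundle $N$. The canonical map
\[
\cT \otimes \Lambda^b N^* \to \cH^{-b}(j_C^*j_{C*}\cT)
\]
is then an isomorphism, as one sees locally from the Koszul resolution. By adjunction, $\Hom(j_{C*}\cT, j_{C*}\cT'[n]\la k\ra)$ has a finite filtration by subquotients of the groups $\sH^{n-b}(Z, M \otimes \Lambda^b N\la k\ra)$. These vanish for $n+k>0$ by Lemma~\ref{lem:stabilizer}. Lemma~\ref{lem:hypersurface} now gives $i_{C*}\cT \perp i_{C*}\cT'$.
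\end{proof}

Let $(D(C)_{\ge 0}, D(C)_{\le 0})$ be the co-$t$-structure attached to the first silting subcategory (see Appendix~\ref{sec:app}). The stalk and costalk bounds of~\cite{ah} are as follows.

\begin{defn}
An object $\cF \in D(U)$ is \emph{pure along $C$} if
\[
j_C^*j_*\cF \in D(C)_{\ge 0} \qquad\text{and}\qquad j_C^!j_*\cF \in D(C)_{\le 0}.
\]
\end{defn}

This condition is unchanged if $U$ is shrunk around $C$. If $C$ is closed in $U$, then~\eqref{eqn:aisles}, adjunction, and Lemma~\ref{lem:hypersurface} show that it is equivalent to
\begin{equation}\label{eqn:pure}
\cF \perp i_{C*}\cT \quad\text{and}\quad i_{C*}\cT \perp \cF \qquad\text{for all tilting bundles $\cT$ on $C$.}
\end{equation}

\section{Silting objects on open subsets}\label{sec:main}

For an open set $U \subset \cN$, let $\Silt(U) \subset D(U)$ consist of the objects isomorphic to finite direct sums of the $\fS_\lambda|_U\{m\}$.

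\begin{prop}\label{prop:restrict}
Let $U \subset \cN$ be open.
\begin{enumerate}
\item Each $\fS_\lambda|_U$ is zero or has a local endomorphism ring, and $\Silt(U)$ is a silting subcategory of $D(U)$.
\item If $C$ is a closed orbit in $U$, then $\Silt_C(U) \subset \Silt(U)$.
\end{enumerate}
\end{prop}
\begin{proof}
For a given $U$, part (1) implies part (2). Indeed, the $\fS_\lambda|_U$ are self-dual by~\eqref{eqn:selfdual}. The object $X = i_{C*}\cT_\omega\{-d_C\}$ is self-dual by Lemma~\ref{lem:dagger}, and $X \perp X$ by Proposition~\ref{prop:orbit}. So $X \in \Silt(U)$ by Lemma~\ref{lem:selfdual}.

Next, both parts for $U$ imply part (1) for $V = U \smallsetminus C$. By part (2) and~\eqref{eqn:verdier}, Lemma~\ref{lem:quotient} applies with $\fP = \Silt_C(U)$ to any $S,S' \in \Silt(U)$. It shows that
\[
\Hom(S,S'[n]) \to \Hom(S|_V,S'|_V[n])
\]
is surjective for $n \ge 0$. So the target vanishes for $n>0$, and $\End(\fS_\lambda|_V)$ is zero or local. Moreover $\Silt(V)$ generates $D(V)$, because restriction is essentially surjective.

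Part (1) holds for $\cN$ by (B), and every open set is reached from $\cN$ by deleting closed orbits one at a time.
\end{proof}

\begin{prop}\label{prop:label}
If $\LV(\lambda) = (C,\omega)$, then $\fS_\lambda|_{\cN \smallsetminus \partial C} \cong i_{C*}\cT_\omega\{-d_C\}$. In particular, the support of $\fS_\lambda$ is $\overline{C}$.
\end{prop}
\begin{proof}
Let $\mu \in \bX^+$, and write $\LV(\mu) = (C,\omega)$. By Proposition~\ref{prop:restrict} for $U = \cN \smallsetminus \partial C$, we can choose $\beta(\mu) \in \bX^+$ and $m \in \Z$ with
\begin{equation}\label{eqn:beta}
\fS_{\beta(\mu)}|_{\cN \smallsetminus \partial C}\{m\} \cong i_{C*}\cT_\omega\{-d_C\}.
\end{equation}
Applying $\delta$ gives the same isomorphism with $-m$ in place of $m$, so $m=0$. It remains to show that $\beta$ is the identity.

First, $\beta$ is surjective. Let $\fD$ be the thick subcategory generated by the twists of the $\fS_{\beta(\mu)}$. We claim that $\fD$ contains $D_Y(\cN)$ for every closed $Y$. Choose an orbit $C$ open in $Y$ and put $Y' = Y \smallsetminus C$. By induction $\fD$ contains $D_{Y'}(\cN)$. By~\eqref{eqn:beta} and Proposition~\ref{prop:orbit}, the twists of the $\fS_{\beta(\mu)}$ with support $\overline{C}$ generate $D_Y(\cN)/D_{Y'}(\cN) \cong D_C(\cN \smallsetminus Y')$. This proves the claim. So the sums of twists of the $\fS_{\beta(\mu)}$ form a silting subcategory of $D(\cN)$ contained in $\Silt(\cN)$. By~\eqref{eqn:aisles} the two are equal, and surjectivity follows from (B).

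Second, $\mu \le \beta(\mu)$. The right side of~\eqref{eqn:beta} is perverse-coherent, and the restriction of $\IC_\mu$ is one of its composition factors. Since restriction is $t$-exact, $\IC_\mu$ is a composition factor of the zeroth perverse cohomology of $\fS_{\beta(\mu)}$. But $\fS_{\beta(\mu)}$ lies in $D(\le\beta(\mu))$, so $\mu \le \beta(\mu)$.

Now argue by induction on $\lambda$, using that only finitely many dominant weights lie below it. We have $\lambda = \beta(\mu)$ for some $\mu \le \lambda$. If $\mu<\lambda$, then $\beta(\mu) = \mu$ by induction, a contradiction. Hence $\beta(\lambda) = \lambda$.
\end{proof}

This is already enough for the Humphreys conjecture. The next lemma gives the intrinsic description of the $\fS_\lambda$.

\begin{lem}\label{lem:pure}
An object $\cF \in D(U)$ lies in $\Silt(U)$ if and only if it is pure along every orbit in $U$.
\end{lem}
\begin{proof}
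Let $\cF \in \Silt(U)$ and $C \subset U$. On $U \smallsetminus \partial C$, both $\cF$ and the $i_{C*}\cT$ lie in the silting subcategory of Proposition~\ref{prop:restrict}, so~\eqref{eqn:pure} holds.

For the converse, induct on the number of orbits. Choose a closed orbit $C \subset U$ and put $V = U \smallsetminus C$, so that $\cF|_V \in \Silt(V)$. Let $S \in \Silt(U)$ and $n>0$. Both $S$ and $\cF$ satisfy~\eqref{eqn:pure}. By Lemma~\ref{lem:quotient}, the groups $\Hom(S,\cF[n])$ and $\Hom(\cF,S[n])$ can be computed on $V$, where they vanish. So $\cF \in \Silt(U)$ by~\eqref{eqn:aisles}.
\end{proof}

The following statement combines Lemma~6.7 and Theorems~6.8 and~7.2 of~\cite{ah}.

\begin{thm}\label{thm:main}
Let $U \subset \cN$ be open. For each pair $(C,\omega)$ with $C \subset U$, there is an indecomposable object $\cS_U(C,\cT_\omega) \in D(U)$, unique up to isomorphism, such that
\begin{enumerate}
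\item its restriction to $U \smallsetminus \partial C$ is $i_{C*}\cT_\omega\{-d_C\}$, so that its support is $\overline{C} \cap U$;
\item it is pure along every orbit in $\partial C \cap U$.
\end{enumerate}
If $\LV(\lambda) = (C,\omega)$, then
\[
\cS_U(C,\cT_\omega) \cong \fS_\lambda|_U.
\]
The twists of these objects are the indecomposable objects of a silting subcategory of $D(U)$. For $U = \cN$, this is the supportive silting subcategory.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:label}, $\fS_\lambda|_U$ is nonzero exactly when $C \subset U$, and it then satisfies (1). It is indecomposable by Proposition~\ref{prop:restrict} and satisfies (2) by Lemma~\ref{lem:pure}. The silting subcategory in question is $\Silt(U)$.

For uniqueness, let $\cF$ be indecomposable and satisfy (1) and (2). It agrees with $\fS_\lambda$ on $U \smallsetminus \partial C$, so it is pure along every orbit in $U$. By Lemma~\ref{lem:pure}, $\cF \cong \fS_\nu|_U\{m\}$ for some $\nu$ and $m$. Comparing (1) with Proposition~\ref{prop:label} gives $\LV(\nu) = (C,\omega)$ and $m=0$.
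\end{proof}

When $U = \cN$, we write $\cS(C,\cT_\omega)$ for $\cS_U(C,\cT_\omega)$.

\section{Proof of the relative Humphreys conjecture}\label{sec:hum}

Assume now that $p>h$, and that $G$ is the Frobenius twist of $\bG$. For $\lambda \in \bX^+$, let $w_\lambda$ be the shortest element of the double coset $Wt_\lambda W$ in the extended affine Weyl group. That group acts on weights by the $p$-dilated dot action. The indecomposable tilting $\bG$-module $\tilt(\mu)$ has zero $\bG_1$-cohomology unless $\mu$ has the form $w_\lambda \cdot 0$~\cite[Lemma~8.7]{ahr:hum}. For these weights, \cite[Proposition~9.1]{ahr:hum} and~\cite[Lemma~6.3]{ah:cot} give an isomorphism of graded $G$-equivariant $\bk[\cN]$-modules
\begin{equation}\label{eqn:cohom}
\sH^\bullet(\bG_1,\tilt(w_\lambda \cdot 0)) \cong \bigoplus_i R^i\Gamma(\cN,\fS_\lambda)\la -i\ra.
\end{equation}
(These references take the derived subgroup to be simply connected. A central isogeny of degree prime to $p$ reduces to that case.)

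\begin{thm}[Relative Humphreys conjecture]\label{thm:hum}
Let $\lambda \in \bX^+$ and $\LV(\lambda) = (C,\omega)$. Then
\[
\sH^k(\bG_1,\tilt(w_\lambda \cdot 0)) \cong \bigoplus_{i+j=k} R^i\Gamma(\cN,\cS(C,\cT_\omega))_j.
\]
The coherent sheaf $\sH^\bullet(\bG_1,\tilt(w_\lambda \cdot 0))$ has support $\overline{C}$, and its restriction to $\cN \smallsetminus \partial C$ is $i_{C*}\cT_\omega$.
\end{thm}
\begin{proof}
The formula follows from~\eqref{eqn:cohom} and Theorem~\ref{thm:main}. Since $\cN$ is affine, the sheaf in question is $\bigoplus_i \cH^i(\fS_\lambda)\la -i\ra$. By Proposition~\ref{prop:label}, only the term $i = d_C$ survives on $\cN \smallsetminus \partial C$, and it is $i_{C*}\cT_\omega\la d_C\ra\la -d_C\ra$. The support is thus a closed set that contains $C$ and is contained in $\overline{C}$.
\end{proof}

\begin{rmk}
The conjecture is phrased in~\cite[Conjecture~8.10]{ahr:hum} using the orbit that Lusztig's bijection attaches to the two-sided cell of $w_\lambda$. That orbit is $C$, by~\cite[Remark~6]{bez:flags} in characteristic zero together with the independence of $\LV$ from the characteristic, proved in~\cite{ahr:int}.
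\end{rmk}

\appendix
\section{Silting subcategories, quotients, and dualities}\label{sec:app}

A silting subcategory $\fS$ of a triangulated category $\fD$ is the coheart of a bounded co-$t$-structure~\cite[Corollary~5.9]{msss}. Explicitly, let $\fD_{\ge 0}$ and $\fD_{\le 0}$ be the closures under extensions and summands of $\bigcup_{n \le 0} \fS[n]$ and $\bigcup_{n \ge 0} \fS[n]$. Then $\Hom(\fD_{\ge 0},\fD_{\le 0}[1]) = 0$. Every $X \in \fD$ fits into a triangle
\begin{equation}\label{eqn:decomp}
X' \to X \to X'' \to \qquad\text{with } X' \in \fD_{\ge 0},\ X'' \in \fD_{\le 0}[1],
\end{equation}
and $X[n] \in \fD_{\le 0}$ for $n \gg 0$. Finally,
\begin{equation}\label{eqn:aisles}
\begin{aligned}
\fD_{\ge 0} &= \{X : \Hom(X,\fS[n]) = 0 \text{ for all } n>0\},\\
\fD_{\le 0} &= \{X : \Hom(\fS,X[n]) = 0 \text{ for all } n>0\},\\
\fS &= \fD_{\ge 0} \cap \fD_{\le 0}.
\end{aligned}
\end{equation}

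\begin{lem}\label{lem:quotient}
Let $\fE$ be a thick subcategory of a triangulated category $\fD$, and let $\fP$ be a silting subcategory of $\fE$. Suppose that $X,Y \in \fD$ satisfy $\Hom(X,\fP[n]) = \Hom(\fP,Y[n]) = 0$ for all $n>0$. Then
\[
\Hom_{\fD}(X,Y[n]) \to \Hom_{\fD/\fE}(X,Y[n])
\]
is surjective for $n \ge 0$ and bijective for $n>0$.
\end{lem}
\begin{proof}
We have $\Hom(X,\fE_{\le 0}[1]) = 0$. So by~\eqref{eqn:decomp}, any map from $X$ to an object of $\fE$ factors through an object of $\fE_{\ge 0}$. Also $\Hom(\fE_{\ge 0},Y[n]) = 0$ for $n>0$. A map that vanishes in $\fD/\fE$ factors through an object of $\fE$, so injectivity follows.

Now let $n \ge 0$. A map $X \to Y[n]$ in $\fD/\fE$ has the form $s^{-1}f$, where $f: X \to Y'$, and $s$ belongs to a triangle $Y[n] \xrightarrow{s} Y' \xrightarrow{q} K \to$ with $K \in \fE$. Factor $qf$ as $X \xrightarrow{u} K' \xrightarrow{v} K$ with $K' \in \fE_{\ge 0}$. Since $\Hom(K',Y[n+1]) = 0$, we have $v = qw$ for some $w: K' \to Y'$. Then $q(f-wu) = 0$, so $f - wu = sg$ for some $g: X \to Y[n]$. As $wu$ vanishes in $\fD/\fE$, the image of $g$ is $s^{-1}f$.
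\end{proof}

\begin{lem}\label{lem:selfdual}
Let $\fD$ have a triangulated autoequivalence $\{1\}$, possibly the identity, and a triangulated anti-autoequivalence $\delta$ with $\delta \circ \{1\} \cong \{-1\} \circ \delta$. Let $\fS$ be a silting subcategory stable under $\{\pm1\}$. Assume that each of its objects is a finite sum of objects $T\{m\}$, where $\End(T)$ is local and $\delta T \cong T$. If $X \in \fD$ satisfies
\[
\delta X \cong X \qquad\text{and}\qquad \Hom(X,X\{m\}[n]) = 0 \text{ for all } m \in \Z,\ n>0,
\]
then $X \in \fS$.
\end{lem}
\begin{proof}
The functor $\delta$ preserves $\fS$, so it interchanges $\fD_{\ge 0}$ and $\fD_{\le 0}$. It therefore suffices to show that $X \in \fD_{\le 0}$. Suppose not, and let $n>0$ be minimal such that $Y = X[n]$ lies in $\fD_{\le 0}$. Rotating~\eqref{eqn:decomp} gives a triangle
\[
A \xrightarrow{a} S \xrightarrow{f} Y \to
\]
with $A \in \fD_{\le 0}$ and $S \in \fD_{\ge 0}$. As an extension of $Y$ by $A$, the object $S$ also lies in $\fD_{\le 0}$, and hence in $\fS$. Choose the triangle so that $S$ has as few indecomposable summands as possible. The minimality of $n$ implies $S \ne 0$.

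Let $\pi: S \to T$ be the projection onto an indecomposable summand. Then $\pi a$ is not a split epimorphism, since otherwise we could cancel $T$ from both $A$ and $S$. After twisting the whole triangle, we may assume that $\delta T \cong T$; now $Y = X\{m\}[n]$ for some $m$. Choose $u: \delta S \to S$ such that $\pi u\,\delta(\pi): \delta T \to T$ is an isomorphism.

Consider the dual triangle $\delta Y \xrightarrow{\delta(f)} \delta S \xrightarrow{\delta(a)} \delta A \to$. Since
\[
\Hom(\delta Y,Y) \cong \Hom(X,X\{2m\}[2n]) = 0,
\]
we have $fu = g\,\delta(a)$ for some $g: \delta A \to Y$. Since $\delta A \in \fD_{\ge 0}$, we have $\Hom(\delta A,A[1]) = 0$, so $g = fv$ for some $v: \delta A \to S$. Then $f(u - v\,\delta(a)) = 0$, so $u = v\,\delta(a) + aw$ for some $w: \delta S \to A$. Consequently
\[
\pi u\,\delta(\pi) = (\pi v) \circ \delta(\pi a) + (\pi a) \circ (w\,\delta(\pi)).
\]
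If either term on the right were invertible, $\pi a$ would be a split epimorphism. So an isomorphism $\delta T \to T$ is a sum of two noninvertible maps. This is impossible, because $\End(T)$ is local.
\end{proof}

\end{document}
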